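\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\GZ}{\mathbb{Z}}
\newcommand{\GR}{\mathbb{R}}
\newcommand{\GQ}{\mathbb{Q}}
\newcommand{\GD}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}_{\alpha,\beta}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\conver}{\mathop{\longrightarrow}}
\newcommand{\indist}{\ \conver_{\mathcal D}\ }
\newcommand{\inprob}{\ \conver_{\mathcal P}\ }
\newcommand{\infdd}{\ \conver_{f.d.d.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{The Scaling Limits of Linear Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all stochastically continuous limits of normalized partial sums of linear processes with i.i.d.\ innovations. In the sense of finite dimensional distributions they are exactly the infinitely divisible self-similar processes with stationary increments, and a single innovation law produces all of them. The functional limits, in any of Skorokhod's topologies or in the $S$ topology, are the c\`adl\`ag processes of this class with index $H\geq 1/2$, together with fractional Brownian motions. For any fixed innovation law in the domain of strict attraction of an $\alpha$-stable law (symmetric if $\alpha=1$), the limits are all the self-similar $\alpha$-stable processes with stationary increments which are compatible with the skewness of that law. For $1<\alpha<2$ the functional limits among them are the c\`adl\`ag ones with $H\geq 1/\alpha$.
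\end{abstract}

\section{Introduction and announcement of results}

Consider a linear process
\begin{equation}\label{lin}
X_i=\sum_{j\in\GZ}c_jY_{i-j},\quad i\in\GZ,
\end{equation}
where the innovations $\{Y_j\}$ are i.i.d.\ and non-degenerate, and the series over $j\geq0$ and over $j<0$ converge almost surely. The process is \emph{causal} if $c_j=0$ for $j<0$. We call $Z=\{Z(t)\}_{t\geq0}$ a \emph{limit} of (\ref{lin}) if, for some positive constants $b_n\to\infty$,
\begin{equation}\label{lim}
S_n(t)=\frac1{b_n}\sum_{i=1}^{[nt]}X_i\infdd Z(t).
\end{equation}
We consider only \emph{proper} $Z$, i.e.\ stochastically continuous processes with $Z(t)$ non-degenerate for every $t>0$. This paper determines which processes are limits, and for which of them the convergence can be made functional.

By Lamperti's theorem \cite{Lam}, a limit is self-similar with some index $H>0$ and has stationary increments (in short, it is $H$-sssi). For innovations with finite variance the limits are Gaussian, and Davydov \cite{Dav} showed that fractional Brownian motions do occur. See \cite{DMP} for later developments. Peligrad and Sang \cite{PeSa} treated arbitrary coefficients and innovations in the domain of attraction of the normal law.

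Much less is known for heavy tails. We say that $\{Y_j\}$ satisfies \emph{the usual conditions} if
\begin{equation}\label{usual}
\frac{Y_1+\dots+Y_n}{a_n}\indist \xi_\alpha,
\end{equation}
where $\xi_\alpha$ is non-degenerate and strictly $\alpha$-stable, $0<\alpha<2$, and symmetric if $\alpha=1$. Thus $\bE e^{i\theta\xi_\alpha}=e^{-\psi_\alpha(\theta)}$, where
\[
\psi_\alpha(\theta)=\kappa|\theta|^\alpha\big(1-i\beta\tan(\pi\alpha/2)\operatorname{sgn}\theta\big),\quad \kappa>0,\ |\beta|\leq1,
\]
for $\alpha\neq1$, while $\psi_1(\theta)=\kappa|\theta|$ and $\beta=0$ for $\alpha=1$.

For summable or regularly varying coefficients, Astrauskas \cite{Ast} and Kasahara and Maejima \cite{KM} obtained stable L\'evy motions and fractional stable motions of moving average type. One dimensional limit theorems for general coefficients are given in \cite{PSXY}, and a boundary case with a L\'evy limit in \cite{Xu}. Functional convergence to a L\'evy motion was studied in the $M_1$ topology in \cite{AvTa,LoRi} and in the $M_2$ topology in \cite{BaKr}. Balan, Jakubowski and Louhichi \cite{BJL} studied it in the $S$ topology of \cite{Jak}. They pointed out that normalizations other than $a_n$ may give non-degenerate limits, and suggested that a complete description should exist in the heavy-tailed case as well.

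The limits met in these works form a few families with finitely many parameters. The class of stable sssi processes is far larger \cite{ST}. It contains harmonizable and sub-Gaussian motions, and the processes of \cite{CoSa,OwSa}, which were obtained from models quite unlike (\ref{lin}). We show that linear processes reach all of them.

Let $\cS$ be the class of processes whose finite dimensional distributions have characteristic functions
\begin{equation}\label{class}
\exp\Big(-\int\psi_\alpha(\langle\theta,s\rangle)\,\Gamma(ds)\Big),\quad\theta\in\GR^d,
\end{equation}
with $\Gamma$ a finite measure on the unit sphere. For $\beta=0$ these are all symmetric $\alpha$-stable processes, and for $|\beta|=1$ all strictly $\alpha$-stable ones. Our results are as follows.

\begin{itemize}
\item For \emph{every} innovation law satisfying the usual conditions, the limits are exactly the sssi processes in $\cS$ (Theorem \ref{ThA}).
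\item If the innovation law is unrestricted, the limits are exactly the infinitely divisible sssi processes. One innovation law suffices for all of them (Theorem \ref{ThB}).
\item The functional limits are exactly the c\`adl\`ag infinitely divisible $H$-sssi processes with $H\geq1/2$, and the multiples of fractional Brownian motions (Theorem \ref{ThC}).
\item Under the usual conditions with $1<\alpha<2$, the functional limits are exactly the c\`adl\`ag $H$-sssi processes in $\cS$ with $H\geq1/\alpha$ (Theorem \ref{ThD}).
\end{itemize}

The closest earlier result is due to Bickel and B\"uhlmann \cite{BiBu}. They showed that the closure of the set of linear processes contains non-ergodic Poisson sums of copies of stationary processes. There both the coefficients and the innovation law vary along the approximating sequence, and time is not rescaled. In (\ref{lim}) one sequence of coefficients and one law have to work for all large $n$ simultaneously.

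Our argument has two parts. In Section \ref{secper} we prove that the partial sums of a linear process with piecewise periodic coefficients can follow a prescribed sum of independent periodic sequences, on all time scales at once. In Sections \ref{secfdd} and \ref{secfun} we build such sums with a given scaling limit. Adding independent pieces, each active on its own range of scales, is a device known from the construction of limit theorems in dynamical systems by Voln\'y \cite{Vol} and Kosloff and Voln\'y \cite{KoVo}. The harmonic weights in Section \ref{subB} are borrowed from there. The universal innovation law is a variant of Doeblin's \cite{Doe}. Section \ref{seccomp} gives examples and comments on a conjecture from \cite{BJL}. Three technical lemmas are proved in the Appendix.

\medskip
\noindent{\bf Conventions and notations.} We write
\[
T(n)=X_1+\dots+X_n,\qquad Y_n^*=\max_{k\leq n}|Y_1+\dots+Y_k|,\qquad \|V\|_0=\bE(1\wedge|V|).
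\]
The functional $\|\cdot\|_0$ is subadditive and metrizes convergence in probability, and $\sum_k\|V_k\|_0<\infty$ implies $\sum_k|V_k|<\infty$ a.s. For $p\geq1$, $\|\cdot\|_p$ is the $L^p$ norm. For a function $z$ we put $|z|_\infty=\sup_{t\in[0,1]}|z(t)|$. Periods of random sequences are always non-random. A process $Z$ is infinitely divisible if its finite dimensional distributions are. Then $Z^{*s}$, $s>0$, denotes its convolution power, which is $H$-sssi if $Z$ is.

The class $\cS$ is closed under linear maps, independent sums and weak limits. For a real variable $V$ in $\cS$, let $\Psi(V)$ be the integral in (\ref{class}) at $\theta=1$, and let $\sigma(V)=\operatorname{Re}\Psi(V)$. Both are positively homogeneous of degree $\alpha$ and additive over independent summands, and $|\Psi(V)|\leq C\sigma(V)$. On the linear span of a process in $\cS$ the functional $\sigma^{1\wedge(1/\alpha)}$ is subadditive, and for every $\ve>0$
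\begin{equation}\label{cont}
|\Psi(V+V')-\Psi(V)|\leq\ve\,\sigma(V)+C_\ve\,\sigma(V').
\end{equation}
All this follows directly from (\ref{class}). For $1<p<\alpha$ the quantities $\|V\|_p$ and $\sigma(V)^{1/\alpha}$ are comparable, with constants depending only on $p$ and $\alpha$.

We shall use Montgomery-Smith's inequality (\cite{MS}; Theorem 1.1.5 in \cite{dlPG}): for i.i.d.\ random vectors $V_i$ in a finite dimensional normed space,
\begin{equation}\label{MS}
\bP\big(\max_{j\leq n}\|V_1+\dots+V_j\|>x\big)\leq9\,\bP\big(\|V_1+\dots+V_n\|>x/30\big).
\end{equation}
By a monotone passage to the limit it also holds for supremum norms of c\`adl\`ag processes.

\section{Linear processes with piecewise periodic coefficients}\label{secper}

In this section the law of $Y_j$ is arbitrary. A random variable $\xi$ is a \emph{partial limit} if
\begin{equation}\label{partial}
u_l(Y_1+\dots+Y_{M_l})\indist\xi,\quad\text{as } l\to\infty,
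\end{equation}
for some positive $u_l\to0$ and integers $M_l\geq1$. An \emph{elementary sequence} is a process of the form
\begin{equation}\label{elem}
D(t)=\sum_{r=0}^{P-1}\big(v(t-r)-v(-r)\big)\xi_r,\quad t=0,1,2,\dots,
\end{equation}
where $v:\GZ\to\GR$ has period $P$ and the $\xi_r$ are independent copies of a partial limit. It is periodic and has stationary increments.

Here is the main result of the section, followed by the form in which we shall apply it.

\begin{thm}\label{ThCoup}
Let $D_1,D_2,\dots$ be independent elementary sequences such that $\sum_kD_k(1)$ converges a.s., and put $\Xi(t)=\sum_kD_k(t)$. Let $0<b_n\to\infty$. Then there exist a causal linear process built on $\{Y_j\}$ and, on an extension of the probability space, a copy of $\Xi$ such that
\begin{equation}\label{coup1}
\big(T(n)-\Xi(n)\big)/b_n\inprob0.
\end{equation}
If $Y_n^*/b_n\to0$ in probability, then they can be chosen so that
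\begin{equation}\label{coup2}
\max_{t\leq n}|T(t)-\Xi(t)|/b_n\inprob0.
\end{equation}
\end{thm}

\begin{cor}\label{CorCoup}
Let $W_1,W_2,\dots$ be independent stationary periodic sequences, and let $D_k=W_k-W_k(0)$. The conclusions of Theorem \ref{ThCoup} hold for $\Xi=\sum_kD_k$ in each of the following cases.
\begin{description}
\item[(a)] The usual conditions hold, $W_k\in\cS$, and $\sum_k\sigma(D_k(1))<\infty$.
\item[(b)] Every Poisson variable is a partial limit, $W_k$ is the sum of a Poisson$(\lambda)$ number of independent copies of a stationary periodic sequence $V_k$, and $\sum_k\bP(V_k(1)\neq V_k(0))<\infty$.
\end{description}
\end{cor}

Throughout we put $\Xi_n(t)=\Xi([nt])/b_n$. If $b_n$ varies regularly, then (\ref{coup1}) shows that $S_n$ and $\Xi_n$ have the same finite dimensional limits. Under (\ref{coup2}) they also have the same limits in the $J_1$ and $M_1$ topologies on $\GD([0,1])$, because the metrics $d_{J_1}$ and $d_{M_1}$ are dominated by the uniform one.

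\begin{proof}[Proof of Corollary \ref{CorCoup}]
It suffices to couple each $D_k$ with a finite sum of independent elementary sequences $D_{k,i}$, so that
\begin{equation}\label{replace}
\Big\|\sup_t\Big|D_k(t)-\sum_iD_{k,i}(t)\Big|\Big\|_0\leq2^{-k}
\end{equation}
and $\sum_{k,i}D_{k,i}(1)$ converges a.s.\ in the lexicographic order. Indeed, this changes $\Xi$ by an a.s.\ bounded function of $t$. Let $P$ be the period of $W_k$, and identify $P$-periodic sequences with points of $\GR^P$. A sufficiently close approximation in law on $\GR^P$ gives a coupling satisfying (\ref{replace}).

(a) Approximate the measure $\Gamma$ of $W_k$ weakly by finite sums $\sum_i\gamma_i\delta_{s_i}$, and put $v_i=(\gamma_i/P)^{1/\alpha}s_i$. Let $\xi_{i,r}$ be independent copies of $\xi_\alpha$, which is a partial limit. The characteristic exponent of $\sum_i\sum_{r=0}^{P-1}v_i(\cdot-r)\xi_{i,r}$ converges to the average of the exponents of the $P$ shifts of $W_k$. By stationarity this average is the exponent of $W_k$. Hence we can arrange both (\ref{replace}) and $\sum_i\sigma(D_{k,i}(1))\leq\sigma(D_k(1))+2^{-k}$. Since $|\Psi|\leq C\sigma$, the series $\sum_{k,i}D_{k,i}(1)$ converges in law, and so a.s.

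(b) Replace each copy of $V_k(t)$ by $f(V_k(t))$, where $f$ takes finitely many values and is close to the identity on a large interval. This can be done so that (\ref{replace}) holds. The new stationary sequence has finitely many trajectories $v$, with shift invariant probabilities $\pi(v)$. Its Poisson sum therefore has the law of $\sum_v\sum_{r=0}^{P-1}v(\cdot-r)\xi_{v,r}$, where the $\xi_{v,r}$ are independent Poisson variables with means $\lambda\pi(v)/P$. The probability that one of the corresponding elementary sequences is non-zero at $t=1$ is at most $\lambda\bP(V_k(1)\neq V_k(0))$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCoup}]
The series $\Xi(t)$ converges for every $t$, since the $D_k$ are independent and have stationary increments. We define the coefficients successively on integer intervals $I_k=[L_k,L_{k+1})$, with $L_1=0$.

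\emph{Step 1. One block.} Suppose that $L=L_k$ is known, and let $v,P,\xi$ describe $D_k$. Adding a constant to $v$ does not change $D_k$, so we assume $v(L-1)=0$. Write $\bar v=\max|v|$. Take $(u,M)=(u_l,M_l)$ from (\ref{partial}), with $l$ to be chosen in Step 2, and set
\begin{equation}\label{coef}
L_{k+1}=L+MP,\qquad c_j=u\big(v(j)-v(j-1)\big),\quad j\in I_k.
\end{equation}
Since $v(L-1)=v(L_{k+1}-1)=0$, summation by parts gives
\[
T_k(t):=\sum_{i=1}^t\sum_{j\in I_k}c_jY_{i-j}=W(t)-W(0),\qquad W(t)=u\sum_{s\in t-I_k}v(t-s)Y_s.
\]
We compare $W$ with the sequence obtained by freezing the range of summation:
\[
W^\circ(t)=u\sum_{s\in-I_k}v(t-s)Y_s=\sum_{r=0}^{P-1}v(t-r)\xi^\circ_{k,r},\qquad
\xi^\circ_{k,r}=u\sum_{\substack{s\in-I_k\\ s\equiv r\ (\mathrm{mod}\ P)}}Y_s.
\]
The $\xi^\circ_{k,r}$ are i.i.d.\ in $r$ and converge in law to $\xi$ as $l\to\infty$. Both $W$ and $W^\circ$ are stationary, and $W(0)=W^\circ(0)$. Hence
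\[
T_k=D_k^\circ+E_k,\qquad\text{where } D_k^\circ=W^\circ-W^\circ(0),\quad E_k=W-W^\circ.
\]

We need two bounds for $E_k$. First, $W(n)$ and $W^\circ(n)$ both have the law of $W^\circ(0)$, which converges as $l\to\infty$. Thus, for fixed $k$,
\begin{equation}\label{tightE}
\text{the variables $E_k(n)$ are tight, uniformly in $n$ and $l$.}
\end{equation}
Second, for every $t\geq0$,
\[
1_{t-I_k}-1_{-I_k}=1_{(-L,\,t-L]}-1_{(-L_{k+1},\,t-L_{k+1}]}.
\]
Split each of the two intervals on the right into residue classes modulo $P$. On each class $v(t-s)$ does not depend on $s$, and as $t$ grows the sum of the $Y_s$ over the class runs through the partial sums of an i.i.d.\ sequence. Therefore
\begin{equation}\label{maxE}
\Big\|\max_{t\leq n}|E_k(t)|/b_n\Big\|_0\leq2P\,\big\|u\bar v\,Y_n^*/b_n\big\|_0.
\end{equation}
Notice that the right-hand side does not involve $M$.

\emph{Step 2. Choice of $l$.} By (\ref{tightE}), $\|E_k(n)/b_n\|_0\to0$ as $n\to\infty$, uniformly in $l$. By (\ref{maxE}) the same quantity tends to $0$ as $l\to\infty$, for each $n$. So for all large $l$,
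\begin{equation}\label{choice1}
\sup_n\|E_k(n)/b_n\|_0\leq2^{-k},\qquad P\,\|2u\bar vY_1\|_0\leq2^{-k}.
\end{equation}
If $Y_n^*/b_n\to0$ in probability, then this sequence is tight, and for large $l$ also
\begin{equation}\label{choice2}
\sup_n\Big\|\max_{t\leq n}|E_k(t)|/b_n\Big\|_0\leq2^{-k}.
\end{equation}
Finally, using auxiliary independent uniform variables, couple each $\xi^\circ_{k,r}$ by quantiles with a copy $\xi_{k,r}$ of $\xi$. Define $D_k$ by (\ref{elem}) with these copies. For large $l$,
\begin{equation}\label{choice3}
\big\|\sup_t|D_k^\circ(t)-D_k(t)|\big\|_0\leq2^{-k}.
\end{equation}
We fix such an $l$ and pass to the next block. The sets $-I_k$ are disjoint, so the resulting $D_k$ are independent, and their sum is a copy of $\Xi$.

\emph{Step 3. The linear process is well defined.} By (\ref{choice1}), (\ref{choice3}) and the assumption, $\sum_kT_k(1)$ converges a.s. Thus the partial sums of $\sum_{j\geq0}c_jY_{1-j}$ converge along the ends of the blocks, and $T_k(1)\to0$. The variable $T_k(1)$ is a sum of $M$ i.i.d.\ terms, one for each period in $I_k$. The sum over an initial part of $I_k$ consists of some initial terms of this kind and of fewer than $P$ further summands. By (\ref{MS}) and the second inequality in (\ref{choice1}), it tends to $0$ in probability as $k\to\infty$, uniformly in the choice of the initial part. Hence the whole series converges in probability, and by independence a.s. The same then holds for every $X_i$, and $T(t)=\sum_kT_k(t)$.

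\emph{Step 4. Conclusion.} We have
\[
T(t)-\Xi(t)=\sum_k\big(D_k^\circ(t)-D_k(t)\big)+\sum_kE_k(t).
\]
The first sum is a.s.\ bounded in $t$, by (\ref{choice3}). Moreover $\sum_k\|E_k(n)/b_n\|_0\to0$, by (\ref{tightE}), (\ref{choice1}) and dominated convergence. This proves (\ref{coup1}). In the same way (\ref{maxE}) and (\ref{choice2}) give (\ref{coup2}).
\end{proof}

\section{Convergence of finite dimensional distributions}\label{secfdd}

\begin{thm}\label{ThA}
Let $\{Y_j\}$ satisfy the usual conditions. A proper process $Z$ is a limit of a linear process built on $\{Y_j\}$ if, and only if, $Z$ is $H$-sssi for some $H>0$ and belongs to $\cS$. The linear process can be taken causal.
\end{thm}

\begin{thm}\label{ThB}
A proper process $Z$ is a limit of some linear process if, and only if, it is infinitely divisible and $H$-sssi for some $H>0$. There is one innovation law, with mean zero and finite moments of all orders less than $2$, such that every such $Z$ is a limit of a causal linear process with this innovation law.
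\end{thm}

\subsection{Necessity}\label{subnec}

Assume (\ref{lim}). Since $\{X_i\}$ is stationary and $b_n\to\infty$, a bounded number of summands is negligible. Hence $Z$ has stationary increments, and (\ref{lim}) persists when $n$ is replaced by a real parameter. As $Z$ is proper, Lamperti's theorem (\cite{Lam}; Theorem 2.1.1 in \cite{EM}) shows that $Z$ is $H$-self-similar for some $H>0$, and that $b_n$ varies regularly with index $H$.

Fix $t_1,\dots,t_d$ and write
\[
\big(S_n(t_1),\dots,S_n(t_d)\big)=\sum_jx_{n,j}Y_j,\qquad x_{n,j}=\frac1{b_n}\Big(\sum_{k=1-j}^{[nt_i]-j}c_k\Big)_{i\leq d}.
\]
We claim that
\begin{equation}\label{infin}
\sup_j|x_{n,j}|\to0.
\end{equation}
It is enough to take $d=1$. The coefficients are bounded, because (\ref{lin}) converges. So $\sup_j|x_{n,j+1}-x_{n,j}|\to0$. Suppose that $|x_{n,j_n}|\geq\ve$ along a subsequence. Let $\varphi$ be the characteristic function of $Y_1$. By tightness and non-degeneracy there is $\theta_0>0$ such that $|\varphi(\theta_0)|<1$ and $|\bE e^{i\theta S_n(t_1)}|\geq1/2$ for all $n$ and all $|\theta|\leq\theta_0/\ve$. Taking $\theta=\theta_0/x_{n,j_n}$, we get for every $K$
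\[
\frac12\leq\prod_{i=1}^K\big|\varphi(\theta_0x_{n,j_n+i}/x_{n,j_n})\big|\to|\varphi(\theta_0)|^K,
\]
which is impossible. This proves (\ref{infin}). After truncation of the rows we have a null array of independent vectors, so $Z$ is infinitely divisible by Khinchin's theorem.

Now let the usual conditions hold, and put $\psi=-\log\varphi$ near $0$. By (\ref{usual}), $k\psi(\theta/a_k)\to\psi_\alpha(\theta)$ locally uniformly. Since $a_k\to\infty$ and $a_{k+1}/a_k\to1$, there are integers $k(x)$ with $a_{k(x)}|x|\to1$ as $x\to0$ in $\GR^d\setminus\{0\}$. For fixed $\theta\in\GR^d$,
\begin{equation}\label{local}
k(x)\,\psi(\langle\theta,x\rangle)=\psi_\alpha(\langle\theta,x/|x|\rangle)+o(1),\quad\text{as }x\to0.
\end{equation}
Let $\Gamma_n$ be the sum of the masses $1/k(x_{n,j})$ placed at $x_{n,j}/|x_{n,j}|$, over all $j$ with $x_{n,j}\neq0$. Take real parts in (\ref{local}), and sum over $j$ and over the coordinate vectors $\theta$. For large $n$ this bounds the total mass of $\Gamma_n$ by $-C\sum_{r\leq d}\log|\bE e^{iS_n(t_r)}|$. The last expression stays bounded, because infinitely divisible characteristic functions have no zeros. By (\ref{infin}) and (\ref{local}), any weak limit point of $\Gamma_n$ gives the representation (\ref{class}). Thus $Z\in\cS$.

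\subsection{Sufficiency in Theorem \ref{ThA}}\label{subA}

Let $Z\in\cS$ be proper and $H$-sssi. Subadditivity, applied to $Z(2)=Z(1)+(Z(2)-Z(1))$, gives
\begin{equation}\label{range}
H\leq\max(1,1/\alpha).
\end{equation}
We first approximate $Z$ by periodic sequences, with a bound valid on all scales.

\begin{lem}\label{LemPer}
There are stationary periodic sequences $W^N\in\cS$ such that $D^N=W^N-W^N(0)$ converges, as $N\to\infty$, to $\{Z(t)\}_{t=0,1,\dots}$ in finite dimensional distributions, and
\begin{equation}\label{allscales}
\sigma(D^N(n))\leq Cn^{\alpha H}\quad\text{for all }n,N\geq1.
\end{equation}
\end{lem}

\begin{proof}
Given a $P$-periodic sequence $G\in\cS$, its independent copies $G_u$, and $\lambda>0$, put
\begin{equation}\label{stat}
W^N(t)=\lambda^{1/\alpha}\sum_{u=0}^{P-1}G_u(t+u).
\end{equation}
This sequence is stationary and periodic, and
\begin{equation}\label{average}
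\Psi\Big(\sum_{t\leq n}\theta_tD^N(t)\Big)=\lambda\sum_{u=0}^{P-1}\Psi\Big(\sum_{t\leq n}\theta_t\big(G(t+u)-G(u)\big)\Big).
\end{equation}
We have to show that, for fixed $n$ and $\theta$, this converges to $\Psi_0=\Psi(\sum_t\theta_tZ(t))$. By periodicity, (\ref{allscales}) needs to be checked only for $n\leq P$.

Define $F(jN+r)=jZ(N)+Z(r)$ for $j\geq0$, $0\leq r<N$. An increment of $F$ over a length $n\leq N$ is a sum of at most two increments of $Z$ over lengths at most $n$. For $n>N$ we get $\sigma(F(u+n)-F(u))\leq C(n/N)^\alpha N^{\alpha H}$. Hence
\begin{equation}\label{F}
\sigma\big(F(u+n)-F(u)\big)\leq Cn^{\alpha H}\quad\text{if $n\leq N$ or $H\geq1$.}
\end{equation}
With $F$ in place of $G$, the $u$-th term in (\ref{average}) equals $\Psi_0$ whenever $(u\bmod N)<N-n$, and the other terms are bounded. By (\ref{range}) there are four cases.

\emph{Case $H<1$.} Take $P=N$, $\lambda=1/N$ and $G(t)=F(t)-tZ(N)/N$. The increment of the linear term over a length $n$ satisfies
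\[
\sigma\big(nZ(N)/N\big)=Cn^{\alpha H}(n/N)^{\alpha(1-H)}.
\]
Both assertions follow from (\ref{F}) and (\ref{cont}).

\emph{Case $H\geq1$, $\alpha<1$.} Take $P=N^2$, $\lambda=1/P$, and let $G=F$ on $[0,P)$. For $n\leq P$ the increments of $G$ and $F$ on $[u,u+n]$ differ only for the $n$ values $u\geq P-n$, and then by a single jump $-NZ(N)$. So these values of $u$ add at most $CnN^{\alpha+\alpha H-2}$ to the bounds obtained from (\ref{F}). For fixed $n$ this tends to $0$, since $\alpha<1$ and $\alpha H\leq1$. It is also at most $CnP^{\alpha H-1}\leq Cn^{\alpha H}$.

\emph{Case $H=\alpha=1$.} Take $P=2N$, $\lambda=1/P$, and put $G(t)=Z(t)$ and $G(N+t)=Z(N)-Z(t)$ for $0\leq t\leq N$. Since $Z$ is symmetric, all but at most $2n$ terms in (\ref{average}) equal $\Psi_0$. Every increment of $G$ over a length $n\leq P$ is a signed sum of at most three increments of $Z$ over lengths at most $n$. Both assertions follow.

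\emph{Case $H=1$, $\alpha>1$.} Take $P=N+N^2$ and $\lambda=1/N$. Let $G=Z$ on $[0,N]$, and let $G$ be linear on $[N,P]$, with $G(P)=0$. The first $N$ unit increments of $G$ have $\sigma$ equal to $\sigma(Z(1))$, and the remaining $N^2$ have $\sigma$ equal to $N^{-\alpha}\sigma(Z(1))$. So $\sigma(D^N(1))\leq2\sigma(Z(1))$, and (\ref{allscales}) follows from the subadditivity of $\sigma^{1/\alpha}$. In (\ref{average}) the terms with $u\leq N-n$ equal $\Psi_0$. Those with $N\leq u\leq P-n$ contribute $O(N^{1-\alpha})$ in total, and the at most $2n$ others contribute $O(1/N)$.
\end{proof}

Put $w_k=1/(k(k+1))$, so that $\sum_{k>m}w_k=1/(m+1)$. Let $n_1=1$. Given $n_k$, let $D_k$ have the law of one of the sequences $D^N$, with $N$ so large that
\begin{equation}\label{acc}
\Big|\Psi\Big(\sum_{t\leq kn_k}\theta_tD_k(t)\Big)-\Psi\Big(\sum_{t\leq kn_k}\theta_tZ(t)\Big)\Big|\leq\frac1k\quad\text{whenever }\max_t|\theta_t|\leq1.
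\end{equation}
This is possible because characteristic exponents converge locally uniformly. Then use periodicity to choose $n_{k+1}\geq(k+1)n_k$ with
\begin{equation}\label{past}
\sum_{i\leq k}\sup_t\sigma(D_i(t))\leq k^{-2}n_{k+1}^{\alpha H}.
\end{equation}
Take the $D_k$ independent, and set
\begin{equation}\label{normA}
\Xi=\sum_kw_k^{1/\alpha}D_k,\qquad b_n=n^H(m+1)^{-1/\alpha}\quad\text{for }n_m\leq n<n_{m+1}.
\end{equation}
Since $n_{m+1}/n_m\to\infty$, the sequence $b_n$ varies regularly with index $H$. By (\ref{allscales}), Corollary \ref{CorCoup}(a) applies. It remains to prove that $\Xi_n\to Z$ in finite dimensional distributions.

Fix $\theta_i$ and $t_i$, $i\leq d$. Let $V_{n,k}=n^{-H}\sum_i\theta_iD_k([nt_i])$, and let $V_n$ be the same expression with $Z$ in place of $D_k$. For $n_m\leq n<n_{m+1}$,
\[
\Psi\Big(\sum_i\theta_i\Xi_n(t_i)\Big)=(m+1)\sum_kw_k\Psi(V_{n,k}).
\]
The terms with $k<m$ contribute $O(1/m)$ by (\ref{past}). The term $k=m$ contributes $O(1/m)$ by (\ref{allscales}). For large $n$, (\ref{acc}) applies to all $k>m$, and these terms contribute $\Psi(V_n)+O(1/m)$. Finally $V_n$ has the law of $\sum_i\theta_iZ([nt_i]/n)$, so $\Psi(V_n)\to\Psi(\sum_i\theta_iZ(t_i))$. Theorem \ref{ThA} is proved.

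\subsection{Sufficiency in Theorem \ref{ThB}}\label{subB}

We take the innovation law given by Lemma \ref{LemUniv} for $\gamma_n=\sqrt n\log(n+1)$. Every Poisson variable is then a partial limit. Let $Z$ be infinitely divisible and $H$-sssi.

\emph{Step 1. Splitting $Z$ into small pieces.} Put $\lambda=1/\log2$ and $\ell_k=\log(k+1)$. (The factors $\ell_k$ are needed only for the case $H=1/2$ of Theorem \ref{ThC}.) Let $\Pi_k$ be Poisson variables with mean $\lambda$ and let $\zeta_{k,i}$ be copies of $Z^{*1/k}$, all independent. Define $\cK_m=\{k:\ m+2\leq2k\leq2m-2\}$ and
\[
Z_m(t)=\sum_{k\in\cK_m}\frac{\ell_k}{\ell_m}\sum_{i\leq\Pi_k}\zeta_{k,i}(t),\qquad s_m=\sum_{k\in\cK_m}\frac{\Pi_k}k.
\]
The mean of $s_m$ tends to $1$ and its variance tends to $0$. Also $\ell_k/\ell_m\to1$ uniformly on $\cK_m$. Computing characteristic functions conditionally on $\{\Pi_k\}$, we obtain
\begin{equation}\label{Zm}
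Z_m(t)\infdd Z(t).
\end{equation}

An \emph{$r$-time change} is a nondecreasing right continuous function $\tau:[0,\infty)\to[0,\infty)$ with $|\tau(t)-t|\leq r$ for all $t$. Given a non-random family $\tau=\{\tau_{k,i}\}$ of $r$-time changes, let $Z_m^\tau$ be obtained from $Z_m$ by replacing each $\zeta_{k,i}$ with $\zeta_{k,i}\circ\tau_{k,i}$. Since the $\zeta_{k,i}$ are $H$-sssi,
\[
\|Z_m^\tau(t)-Z_m(t)\|_0\leq\lambda\sum_{k\in\cK_m}\|r^H\zeta_{k,1}(1)\|_0.
\]
Hence we can fix $0<r_m\leq2^{-m}$ such that
\begin{equation}\label{rm}
\|Z_m^\tau(t)-Z_m(t)\|_0\leq1/m\quad\text{for all $t$ and all families of $r_m$-time changes.}
\end{equation}

\emph{Step 2. Definition of $\Xi$.} Let $1=N_1<N_2<\dots$ be integers, each dividing the next. Let $U_{k,i}$ be uniform on $\{0,\dots,N_{2k}-1\}$, independent of each other and of everything else. For integers $t\geq0$ put
\[
h_k(t)=N_k\Big[\frac{t\bmod N_{2k}}{N_k}\Big],\qquad
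D_{k,i}(t)=\zeta_{k,i}\big(h_k(t+U_{k,i})\big)-\zeta_{k,i}\big(h_k(U_{k,i})\big).
\]
Thus $D_{k,i}$ reads $\zeta_{k,i}$ on a grid of mesh $N_k$ and repeats itself with period $N_{2k}$. Set
\[
\Xi=\sum_k\ell_k\sum_{i\leq\Pi_k}D_{k,i},\qquad b_n=\ell_mn^H\quad\text{for }N_m\leq n<N_{m+1}.
\]
The variable $\Delta_m=\sum_{2k<m}\ell_k\sum_{i\leq\Pi_k}\sup_t|D_{k,i}(t)|$ is finite, and its law depends only on $N_1,\dots,N_{m-1}$. We can therefore choose the $N_m$ inductively so that
\begin{equation}\label{Nm}
N_{m-1}/N_m\leq r_m,\qquad\|\Delta_m/N_m^H\|_0\leq1/m.
\end{equation}
Then $b_n$ varies regularly with index $H$. The function $h_k$ changes its value only at multiples of $N_k$, so
\begin{equation}\label{still}
\bP\big(D_{k,i}(t)\neq0\text{ for some }t\leq n\big)\leq n/N_k.
\end{equation}
In particular Corollary \ref{CorCoup}(b) applies, with $V_k(t)=\ell_k\zeta_{k,1}(h_k(t+U_{k,1}))$.

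\emph{Step 3. Convergence of $\Xi_n$.} Fix an integer $K\geq1$, let $t\in[0,K]$, and let $N_m\leq n<N_{m+1}$ with $m$ large. We divide the indices $k$ into four groups.

(i) \emph{$2k<m$.} By (\ref{Nm}) the contribution to $\Xi_n$ tends to $0$ in probability, uniformly in $t$.

(ii) \emph{$k\geq m+2$.} By (\ref{still}) the contribution vanishes on $[0,K]$, except on an event of probability at most $\lambda\sum_{k\geq m+2}Kn/N_k\leq2\lambda Kr_{m+2}$.

(iii) \emph{$k\in\{\lceil m/2\rceil,m,m+1\}$.} Fix $\delta\in(0,1)$ and consider a single $D=D_{k,i}$, with $U=U_{k,i}$. If $Kn\leq\delta N_k$, then $D$ vanishes on $[0,Kn]$ with probability at least $1-\delta$. Otherwise we claim the following: outside an event of probability at most $\delta$ determined by $U$, all values of $D$ on $[0,Kn]$ are increments of $\zeta_{k,i}$ within one interval of length at most $2Kn/\delta$, also determined by $U$.

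Indeed, if $Kn>\delta N_{2k}$ we take the interval $[0,N_{2k}]$. If $\delta N_k<Kn\leq\delta N_{2k}$, we discard the event $\{U+Kn\geq N_{2k}\}$ and take $[h_k(U),h_k(U)+N_k+Kn]$.

Consequently, given a value of $U$ outside the exceptional event, $n^{-H}D([nt])$ has the law of $aZ^{*1/k}(1)$ for some $|a|\leq(2K/\delta)^H$. Now $Z^{*1/k}(1)\to0$ in probability as $k\to\infty$, and $\delta$ is arbitrary. The number of terms in this group is Poisson with mean $3\lambda$, and $\ell_k/\ell_m\leq2$. So their contribution to $\Xi_n(t)$ tends to $0$ in probability.

(iv) \emph{$k\in\cK_m$.} Outside an event of probability at most $\lambda mKr_{m+2}\to0$, we have $U_{k,i}+Kn<N_{2k}$ for all $k\in\cK_m$ and $i\leq\Pi_k$. Condition on values of $\{U_{k,i}\}$ and $\{\Pi_k\}$ with this property. Since the $\zeta_{k,i}$ are independent and $H$-sssi, the contribution of the group has on $[0,K]$ the conditional law of $Z_m^\tau$, where
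\[
\tau_{k,i}(t)=\frac{N_k}n\Big[\frac{[nt]+(U_{k,i}\bmod N_k)}{N_k}\Big].
\]
These are $r_m$-time changes, because $N_k/n\leq N_{m-1}/N_m$. They are independent of $\{\Pi_k\}$ and $\{\zeta_{k,i}\}$. By (\ref{rm}) and (\ref{Zm}), this contribution converges to $Z$ in finite dimensional distributions.

Thus $\Xi_n\to Z$ in finite dimensional distributions, and Theorem \ref{ThB} follows from Corollary \ref{CorCoup}.

\section{Functional convergence}\label{secfun}

We say that a c\`adl\`ag process $Z$ is a \emph{$J_1$-limit} of a linear process if (\ref{lim}) holds and, in addition, $S_n\to Z$ in law on $\GD([0,1])$ with the $J_1$ topology. We use the same terminology for other topologies.

\begin{thm}\label{ThC}
For a proper c\`adl\`ag process $Z$ the following are equivalent.
\begin{description}
\item[(i)] $Z$ is a $J_1$-limit of some causal linear process.
\item[(ii)] $Z$ is a limit of some linear process for which $\{|S_n|_\infty\}$ is tight.
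\item[(iii)] Either $Z$ is infinitely divisible and $H$-sssi with $H\geq1/2$, or $Z$ is a multiple of a fractional Brownian motion with $H<1/2$.
\end{description}
For all $H>1/2$ one can use the single innovation law of Theorem \ref{ThB}.
\end{thm}

\begin{thm}\label{ThD}
Let $\{Y_j\}$ satisfy the usual conditions with $1<\alpha<2$. For a proper c\`adl\`ag process $Z$ the following are equivalent.
\begin{description}
\item[(i)] $Z$ is an $M_1$-limit of a causal linear process built on $\{Y_j\}$.
\item[(ii)] $Z$ is a limit of a linear process built on $\{Y_j\}$ for which $\{|S_n|_\infty\}$ is tight.
\item[(iii)] $Z$ belongs to $\cS$ and is $H$-sssi with $H\geq1/\alpha$.
\end{description}
\end{thm}

Convergence in any of Skorokhod's topologies makes $\{|S_n|_\infty\}$ tight. So (i) implies (ii) in both theorems. Uniform $S$-tightness, which we regard as part of convergence in the $S$ topology, has the same consequence \cite{Jak}, and $S$ is weaker than $M_1$ \cite{BJL}. Hence Theorem \ref{ThC} also describes the $J_2$-, $M_1$-, $M_2$- and $S$-limits, and Theorem \ref{ThD} the $M_2$- and $S$-limits.

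\subsection{Necessity}

Assume (ii) in either theorem. Let $\tilde Y_j$ be the symmetrization of $Y_j$, and let $\tilde X_i$ be the corresponding linear process. Then $\max_{i\leq n}|\tilde X_i|/b_n$ is tight. In the space $\GR^n$ with the maximum norm,
\[
(\tilde X_i)_{i\leq n}=\sum_s\tilde Y_s\,(c_{i-s})_{i\leq n}.
\]
Fix $j_0$ with $c_{j_0}\neq0$. At least $n$ of the vectors $(c_{i-s})_{i\leq n}$ have norm at least $|c_{j_0}|$. L\'evy's inequality for independent symmetric vectors states that $\bP(\sup_s\|V_s\|>x)\leq2\bP(\|\sum_sV_s\|>x)$ (Proposition 2.3 in \cite{LT}). It gives $K$ such that $\bP(\max_{s\leq n}|\tilde Y_s|>Kb_n)\leq1/2$ for all $n$. Therefore
\begin{equation}\label{tail}
n\,\bP(|\tilde Y_1|>Kb_n)\leq1,\quad n\geq1.
\end{equation}
Recall that $b_n$ varies regularly with index $H$. Under the usual conditions the tail of $|\tilde Y_1|$ varies regularly with index $-\alpha$, so $H\geq1/\alpha$. Together with Theorem \ref{ThA}, this gives (iii) of Theorem \ref{ThD}.

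In Theorem \ref{ThC}, suppose that $H<1/2$. Then (\ref{tail}) implies $\bE Y_1^2<\infty$. We use the notation of Section \ref{subnec}. Since $-\log|\varphi(\theta)|\geq c\theta^2$ near $0$, the sums $\sum_j|x_{n,j}|^2$ are bounded for large $n$. By (\ref{infin}), for every $\ve>0$,
\[
\sum_j\bP(|x_{n,j}Y_j|>\ve)\leq\ve^{-2}\sum_j|x_{n,j}|^2\,\bE\big[Y_1^2;\ |Y_1|\sup_i|x_{n,i}|>\ve\big]\to0.
\]
So the limit has no L\'evy measure, and $Z$ is Gaussian. A Gaussian $H$-sssi process with $H<1$ is a multiple of fractional Brownian motion. Together with Theorem \ref{ThB}, this gives (iii).

\subsection{Convergence in the $J_1$ topology}

We prove that (iii) implies (i) in Theorem \ref{ThC}. The case $H<1/2$ is classical \cite{Dav}. In fact the unit increments of a fractional Brownian motion themselves form a causal linear process with Gaussian innovations, by the Wold decomposition.

Let $H\geq1/2$. We use the construction of Section \ref{subB}, with c\`adl\`ag versions of the $\zeta_{k,i}$ provided by Lemma \ref{LemRoot}. Three of its estimates have to be strengthened.

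First, (\ref{Zm}) holds in the $J_1$ topology. Let $Z_m'$ be defined as $Z_m$, but without the factors $\ell_k/\ell_m$. Given $\{\Pi_k\}$, it has the law of $Z^{*s_m}$. For rational $s$, the processes $Z^{*s}$ and $Z$ can be coupled so that their difference has the law of $\pm Z^{*|s-1|}$. Since $s_m\to1$ in probability, Lemma \ref{LemRoot} gives $Z_m'\to Z$ in law for $J_1$. The numbers $1-\ell_k/\ell_m$ are monotone in $k$ and tend to $0$ uniformly on $\cK_m$. So summation by parts yields
\[
|Z_m-Z_m'|_\infty\leq o(1)\max_j\Big|\sum_{k\in\cK_m,\,k\leq j}\ \sum_{i\leq\Pi_k}\zeta_{k,i}\Big|_\infty.
\]
Condition on $\{\Pi_k\}$ with $s_m\leq2$, and split the $\zeta_{k,i}$ into independent copies of $Z^{*1/m!}$. By (\ref{MS}), the maximum exceeds $x$ with probability at most $9\bP(|Z^{*2}|_\infty>x/30)$. Hence $|Z_m-Z_m'|_\infty\to0$ in probability.

Second, the $\zeta_{k,i}$ are independent and stochastically continuous. So a.s.\ no two of them have a common discontinuity, and all are continuous at $1$. By Lemma \ref{LemTime}(i) and bounded convergence, we may choose $r_m$ so small that, in addition to (\ref{rm}),
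\[
\|d_{J_1}(Z_m^\tau,Z_m)\|_0\leq1/m\quad\text{for all families of $r_m$-time changes.}
\]
With this choice the contribution of group (iv) converges to $Z$ in law for $J_1$.

Third, consider group (iii) with $K=1$. Outside the exceptional event, $n^{-H}\max_{t\leq n}|D(t)|$ is stochastically dominated by $2(2/\delta)^H|Z^{*1/k}|_\infty$. This tends to $0$ in probability, by Lemma \ref{LemRoot}.

The estimates for groups (i) and (ii) were already uniform in $t$. Hence $\Xi_n\to Z$ in law for $J_1$, and it remains to ensure (\ref{coup2}). If $H>1/2$, then $\sqrt n\log(n+1)=o(b_n)$, so $Y_n^*/b_n\to0$ in probability for the law used in Section \ref{subB}. If $H=1/2$, then $b_n/\sqrt n\to\infty$. Since $\Xi$ and $b_n$ were constructed from $Z$ alone, we may take the innovation law from Lemma \ref{LemUniv} with $\gamma_n=b_n$. Theorem \ref{ThC} is proved.

\subsection{Convergence in the $M_1$ topology}

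We prove that (iii) implies (i) in Theorem \ref{ThD}. By (\ref{usual}) and (\ref{MS}) the sequence $Y_n^*/a_n$ is tight. It is therefore enough to find $\Xi$ as in Corollary \ref{CorCoup}(a), and $b_n$ regularly varying with index $H$, such that
\[
b_n/a_n\to\infty\qquad\text{and}\qquad\Xi_n\to Z\text{ in law for $M_1$ on $[0,1]$.}
\]
Relation (\ref{lim}) then holds on $[0,1]$, because $Z$ has no fixed discontinuities. It extends to $[0,K]$ by the identity $S_n(t)=(b_{Kn}/b_n)S_{Kn}(t/K)$.

\medskip
\noindent\emph{The case $H>1/\alpha$.} Take $\Xi$ and $b_n$ from (\ref{normA}). Clearly $b_n/a_n\to\infty$. Choose $1<p<\alpha$ and $1/p<H'<H$. The sequence $\sigma(\Xi(k)/b_k)$ converges, so by regular variation
\[
\|\Xi(k)/b_n\|_p\leq Cb_k/b_n\leq C(k/n)^{H'},\quad1\leq k\leq n.
\]
Since $\Xi$ has stationary increments and $pH'>1$, Kolmogorov's criterion shows that the polygonal versions of $\Xi_n$ are tight in $C([0,1])$. Together with Section \ref{subA}, this gives the required convergence.

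\medskip
\noindent\emph{The case $H=1/\alpha$.} Here the normalization (\ref{normA}) may be too small. We shall use increasing cumulative weights, and this requires smoothing.

Fix $1<p<\alpha$, and let $Z^{(k)}$ be independent copies of $Z$. The sum of $k$ of them has the law of $k^HZ$. By (\ref{MS}) there is $x$ such that $\bP(\max_{i\leq k}|Z^{(i)}|_\infty>xk^H)\leq1/2$ for all $k$. Hence $\bP(|Z|_\infty>xk^H)\leq1/k$, and $|Z|_\infty\in L^p$. Define
\[
\cA_rz(t)=\frac1r\int_0^r\big(z(t+x)-z(x)\big)\,dx=\frac1r\int_0^t\big(z(x+r)-z(x)\big)\,dx.
\]
The process $\cA_NZ$ has stationary increments, and it belongs to $\cS$ as a limit of Riemann sums. Using the first formula for $n\geq N$ and the second for $n\leq N$, we get
\begin{equation}\label{smooth}
\Big\|\sup_{t\leq n}|\cA_NZ(t)|\Big\|_p\leq Cn^H\min\{1,(n/N)^{1-H}\}.
\end{equation}

\emph{Step 1. Choice of scales and weights.} By Lemma \ref{LemTime}(ii) and bounded convergence, there are integers $2\leq R_1<R_2<\dots$ such that
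\begin{equation}\label{Rq}
\Big\|d_{M_1}\Big(\sum_{k\leq(q+1)^2}\rho_k\,\cA_{r_k}Z^{(k)}([n\,\cdot]/n),\ \sum_{k\leq(q+1)^2}\rho_kZ^{(k)}\Big)\Big\|_0\leq\frac1q
\end{equation}
whenever $0\leq\rho_k\leq1$, $0<r_k\leq1/R_q$ and $n\geq R_q$.

The function $\Lambda(x)=1+\max_{n\leq x}a_n^\alpha/n$ is nondecreasing and slowly varying. Start from $N_1=B_1=q_1=1$ and put
\[
N_{k+1}=R_{q_k}N_k,\qquad B_{k+1}=(1+1/q_k)B_k.
\]
Let $q_{k+1}=q_k+1$ if
\[
\Lambda(R_{q_k+1}x)^2\leq\Big(1+\frac1{q_k+1}\Big)\Lambda(x)^2\quad\text{for all }x\geq N_{k+1},
\]
and let $q_{k+1}=q_k$ otherwise. By slow variation $q_k\to\infty$. Since $q_k\leq k$, we have $B_k\geq k$. As soon as $q_k\geq2$, the ratio $B_k/\Lambda(N_k)^2$ is nondecreasing, and so $\Lambda(N_{k+1})=o(B_k)$. Define
\[
b_n=(nB_m)^H\quad\text{for }N_m\leq n<N_{m+1}.
\]
This sequence varies regularly with index $H$, and
\begin{equation}\label{big}
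b_n/a_n\to\infty,\qquad b_n/n^H\to\infty.
\end{equation}

\emph{Step 2. A non-periodic model.} Let $B_0=0$, $w_k=B_k-B_{k-1}$, and
\[
\Xi'=\sum_kw_k^H\,\cA_{N_k}Z^{(k)}.
\]
The series converges absolutely in $L^p$ by (\ref{smooth}), since $w_k\leq2^k$ and $N_{k+1}/N_k\to\infty$. Let $N_m\leq n<N_{m+1}$, $q=q_m$ and $\rho_k=(w_k/B_m)^H$. By self-similarity, $\Xi'([n\,\cdot])/b_n$ has the law of
\[
\sum_k\rho_k\,\cA_{N_k/n}Z^{(k)}([n\,\cdot]/n).
\]
By (\ref{smooth}), the supremum norm of the $k$-th term has $L^p$ norm at most $C\rho_k\min\{1,(n/N_k)^{1-H}\}$. Three groups of terms are therefore negligible.
\begin{itemize}
\item For $k<m-q^2$ we have $\rho_k\leq(1+1/q)^{-H(m-k)}$. These numbers add up to at most $Cq2^{-Hq}\to0$.
\item For $k=m$ and $k=m+1$ we have $\rho_k\leq q_{m-1}^{-H}\to0$.
\item For $k\geq m+2$ we have $\rho_k\leq2^{k-m}$ and $n/N_k\leq R_q^{-(k-m-1)}$. The bounds add up to $O(R_q^{H-1})\to0$.
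\end{itemize}
There remain at most $(q_{m-1}+1)^2$ indices $k\leq m-1$. For them $N_k/n\leq1/R_{q_{m-1}}$, and also $n\geq R_{q_{m-1}}$. By (\ref{Rq}), their terms may be replaced by $\rho_kZ^{(k)}$. The sum of the latter has the law of $(\sum\rho_k^\alpha)^HZ$. The factor tends to $1$, since $\sum_{k\leq m}\rho_k^\alpha=1$ and the omitted indices $k\leq m$ contribute $o(1)$. Thus $\Xi'([n\,\cdot])/b_n\to Z$ in law for $M_1$.

\emph{Step 3. Periodization.} We need one more lemma.

\begin{lem}\label{LemWrap}
Let $1<p<\alpha<2$ and $H=1/\alpha$. Let $\{V(t)\}_{t=0,1,\dots}\in\cS$ have stationary increments, with $V(0)=0$ and $\|\max_{t\leq n}|V(t)|\|_p\leq C_0n^H$. For every $P$ there are a stationary $P$-periodic sequence $W\in\cS$ and a copy $V'$ of $V$ such that $D=W-W(0)$ satisfies
\[
\Big\|\max_{t\leq n}|D(t)-V'(t)|\Big\|_p\leq Cn^H\min\{1,(n/P)^{1-H}\},
\]
with $C$ independent of $n$ and $P$.
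\end{lem}

\begin{proof}
Let $V_u$ be independent copies of $V$. Define $W$ by (\ref{stat}), with $\lambda=1/P$ and $G_u(t)=V_u(t)-tV_u(P)/P$ for $0\leq t\leq P$. The process
\[
V'(t)=P^{-H}\sum_{u=0}^{P-1}\big(V_u(t+u)-V_u(u)\big)
\]
is a copy of $V$. For $t\leq n\leq P$,
\begin{align*}
D(t)-V'(t)={}&-\frac tP\,P^{-H}\sum_{u=0}^{P-1}V_u(P)+P^{-H}\sum_{P-t<u<P}V_u(t+u-P)\\
&-P^{-H}\sum_{P-t<u<P}\big(V_u(t+u)-V_u(P)\big).
\end{align*}
The maximum of the first term has $L^p$ norm at most $C(n/P)P^H=Cn^H(n/P)^{1-H}$.

Substitute $s=P-u$ in the other two sums. By stationarity of increments each of them has, as a process in $t$, the law of $\sum_{1\leq s<t}(V_s(t)-V_s(s))$. The maximum of its modulus over $t\leq n$ is at most
\[
\max_{j\leq n}\max_{t\leq n}\Big|\sum_{s=1}^jV_s(t)\Big|+\max_{j\leq n}\Big|\sum_{s=1}^jV_s(s)\Big|.
\]
The summands are independent and centered, so by Doob's inequality it suffices to take $j=n$. Now $\sum_{s=1}^nV_s$ has the law of $n^HV$, and $\sigma(\sum_{s=1}^nV_s(s))\leq Cn^2$. So both maxima have $L^p$ norm at most $Cn^{2H}$. Since $H>1/2$, we have $P^{-H}n^{2H}\leq n^H(n/P)^{1-H}$. This proves the lemma for $n\leq P$.

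In particular $\|\max_{t\leq P}|D(t)|\|_p\leq CP^H$, and the case $n>P$ follows by periodicity.
\end{proof}

Apply the lemma to $V=\cA_{N_k}Z$ with a period $P_k$, independently for each $k$, and call the results $D_k$ and $V_k'$. Then
\[
e_k(n):=\frac{w_k^H}{b_n}\Big\|\max_{t\leq n}|D_k(t)-V_k'(t)|\Big\|_p\leq Cw_k^H\,\frac{n^H}{b_n}\min\{1,(n/P_k)^{1-H}\}.
\]
By (\ref{big}), $e_k(n)\to0$ as $n\to\infty$, and we can choose $P_k$ so large that $\sup_ne_k(n)\leq2^{-k}$. Hence $\sum_ke_k(n)\to0$. By Step 2, the sequence $\Xi=\sum_kw_k^HD_k$ satisfies $\Xi_n\to Z$ in law for $M_1$. Finally, (\ref{smooth}) and the bound on $e_k(1)$ give $\sum_k\|w_k^HD_k(1)\|_p<\infty$. So Corollary \ref{CorCoup}(a) applies, and Theorem \ref{ThD} is proved.

\section{Some complements}\label{seccomp}

\subsection{Examples of limits}

Let $Y_j$ be symmetric $\alpha$-stable. By Theorem \ref{ThA}, the real harmonizable fractional stable motion \cite{ST} and the processes of \cite{CoSa,OwSa} are limits of causal moving averages of $\{Y_j\}$. So is the sub-Gaussian process $\eta^{1/2}B_H$, where $\eta$ is positive $(\alpha/2)$-stable and independent of the fractional Brownian motion $B_H$. Its increments are not ergodic, although every linear process is mixing. If $1<\alpha<2$ and $1/\alpha\leq H<1$, the convergence to $\eta^{1/2}B_H$ can be made functional, by Theorem \ref{ThD}.

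By Theorem \ref{ThC}, every strictly $\alpha$-stable L\'evy motion, $0<\alpha<2$, is a $J_1$-limit of a causal linear process whose innovations are centered and have finite moments of all orders less than $2$. The negative result on $J_1$-convergence in \cite{AvTa} does not apply here, since these innovations do not have regularly varying tails.

\subsection{Summable coefficients with zero sum}

The coefficients (\ref{coef}) sum to zero over every block. Under the usual conditions with $\alpha<1$, the coefficients of any well defined linear process are absolutely summable (see Section 4 of \cite{BJL}). So for $\alpha<1$ every limit in Theorem \ref{ThA} is attained with
\[
\sum_j|c_j|<\infty,\qquad\sum_jc_j=0.
\]
This is the case in which the normalization $a_n$ used in \cite{BJL} is not the appropriate one.

\subsection{L\'evy limits without functional convergence}

At the end of Section 4 of \cite{BJL} it is conjectured that the functional approach of that paper can be adapted whenever the limit is a stable L\'evy motion. Read as an implication from (\ref{lim}) to $S$-convergence, this is false. Take $Y_j$ distributed as $\xi_\alpha$, and let $Z$ be the corresponding L\'evy motion. The construction of Section \ref{subA} gives (\ref{lim}) with $b_n=o(n^{1/\alpha})$. This violates (\ref{tail}), so $\{|S_n|_\infty\}$ is not tight. Hence $\{S_n\}$ is not uniformly tight in $S$ or in any of Skorokhod's topologies.

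\subsection{The functional problem for $\alpha\leq1$}

Theorem \ref{ThD} does not cover a fixed innovation law with $\alpha\leq1$. In that case (\ref{range}) and (\ref{tail}) show that a functional limit must have $H=1/\alpha$. We have not determined which processes with this index are functional limits for a given such law.

\section{Appendix}

The first lemma follows Doeblin's construction of universal laws \cite{Doe}, with additional control of the growth of partial sums.

\begin{lem}\label{LemUniv}
Let $\gamma_n>0$ and $\gamma_n/\sqrt n\to\infty$. There is a law of $Y_1$ with mean zero and finite moments of all orders less than $2$, such that every Poisson variable is a partial limit and $\bE Y_n^*/\gamma_n\to0$.
\end{lem}

\begin{proof}
Let $Y_1=\sum_{l\geq1}y_l\eta_l$, where $y_l=l!/\sqrt{p_l}$ and the $\eta_l$ are independent, with
\[
\bP(\eta_l=1)=p_l,\qquad\bP(\eta_l=-l)=p_l/l,\qquad\eta_l=0\text{ otherwise.}
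\]
The term $y_l\eta_l$, which we call level $l$, has mean $0$, variance $(l+1)(l!)^2$ and first absolute moment $2\,l!\sqrt{p_l}$. Choose a decreasing sequence $p_l>0$ such that $p_l\leq((l+1)!)^{-l}$, $l!\sqrt{p_l}\leq2^{-l}p_{l-1}$ for $l\geq2$, and
\begin{equation}\label{pl}
\sup_n\ 2(l+1)!\,\frac{\sqrt n}{\gamma_n}\min\{1,\sqrt{np_l}\}\leq2^{-l}.
\end{equation}
For $1\leq r<2$ the norms $\|y_l\eta_l\|_r\leq(l+1)!\,p_l^{1/r-1/2}$ are summable. This gives the assertions about moments.

By Doob's inequality and the triangle inequality, the expression under the supremum in (\ref{pl}) bounds the contribution of level $l$ to $\bE Y_n^*/\gamma_n$. It tends to $0$ as $n\to\infty$, so $\bE Y_n^*/\gamma_n\to0$ by dominated convergence.

Given $\lambda>0$, take $u_l=1/y_l$ and $M_l=[\lambda/p_l]$ in (\ref{partial}). Level $l$ converges to the Poisson law with mean $\lambda$, since the value $-l$ appears with probability at most $\lambda/l$. The lower levels are centered and have total variance at most $\lambda(l!)^{-2}\sum_{i<l}(i+1)(i!)^2\to0$. The higher levels have total $L^1$ norm at most $\lambda u_lp_l^{-1}\sum_{i>l}2\,i!\sqrt{p_i}\leq2\lambda u_l\to0$.
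\end{proof}

\begin{lem}\label{LemRoot}
Let $Z$ be infinitely divisible, $H$-sssi and c\`adl\`ag. For every rational $s>0$ the process $Z^{*s}$ has a c\`adl\`ag version, and $|Z^{*s}|_\infty\to0$ in probability as $s\to0$.
\end{lem}

\begin{proof}
Let $\zeta_1,\dots,\zeta_k$ be independent copies of $Z^{*1/k}$. Call a function on $\GQ\cap[0,\infty)$ regular if it has finite one-sided limits at every point of $[0,\infty)$. The regular functions form a Borel linear subspace, and $\zeta_1+\dots+\zeta_k$ is a.s.\ regular. By Fubini's theorem there is a non-random function $a$ such that $\zeta_1-a$ is a.s.\ regular. The process $\zeta_1$ is $H$-sssi, hence stochastically continuous. It follows that $a$ converges along every bounded monotone sequence of rationals. So $a$ is regular, and therefore $\zeta_1$ is a.s.\ regular. Its right limits define a c\`adl\`ag version. Sums of independent copies give all rational $s$.

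Fix $\ve>0$. By (\ref{MS}) and self-similarity,
\[
\bP\Big(\max_{i\leq k}\sup_{t\leq1/J}|\zeta_i(t)|>\ve\Big)\leq9\,\bP\big(J^{-H}|Z|_\infty>\ve/60\big)\leq\frac12
\]
for an integer $J$ not depending on $k$. By independence, $\bP(\sup_{t\leq1/J}|\zeta_1(t)|>\ve)\leq1/k$. Stationarity of increments now gives
\[
\bP(|\zeta_1|_\infty>2\ve)\leq\frac Jk+\sum_{j<J}\bP\big(|Z^{*1/k}(j/J)|>\ve\big)\to0,\quad\text{as }k\to\infty.
\]
For rational $s\leq1/k$, the process $Z^{*s}$ is a partial sum in a decomposition of $Z^{*1/k}$ into i.i.d.\ terms. Another application of (\ref{MS}) ends the proof.
\end{proof}

\begin{lem}\label{LemTime}
Let $z_1,\dots,z_Q$ be c\`adl\`ag functions on $[0,2]$ which vanish at $0$ and are continuous at $1$, and suppose that no two have a common discontinuity. Then the following hold on $\GD([0,1])$ as $r\to0$, uniformly in $\rho_1,\dots,\rho_Q\in[0,1]$.
\begin{description}
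\item[(i)] $d_{J_1}\big(\sum_k\rho_k\,z_k\circ\tau_k,\ \sum_k\rho_kz_k\big)\to0$, uniformly over $r$-time changes $\tau_k$.
\item[(ii)] $d_{M_1}\big(\sum_k\rho_k\,\cA_{r_k}z_k([n\,\cdot]/n),\ \sum_k\rho_kz_k\big)\to0$, uniformly over $0<r_k\leq r$ and $n\geq1/r$.
\end{description}
\end{lem}

\begin{proof}
Approximate each $z_k$ uniformly on $[0,2]$ by a right continuous step function vanishing at $0$. Jumps located at continuity points of $z_k$ can be moved slightly, so we may assume that the sets of jumps are pairwise disjoint and do not contain $1$. The operations in (i) and (ii) are linear and have norm at most $2$ for the supremum norms, and both metrics are dominated by the uniform one. It is thus enough to consider such step functions.

For small $r$, the two functions in (i) take the same successive values, and their jump times differ by at most $r$. The two functions in (ii) coincide outside disjoint intervals of radius $2r$ around the jumps, and both are monotone on each of these intervals. In either case the distance is $O(r)$.
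\end{proof}

\end{document}
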